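# Averages of open flows and maps without hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relation between long-time averages of an open flow and those of its Poincaré map is derived without hyperbolicity, mixing or a spectral gap. The usual map is guaranteed to suffice exactly when the survival probability falls by a bounded factor on doubling the time. For every other decay law the averages are governed by the derivatives of one convex function, an effective return time. For almost every return time this yields a unique natural measure, extending the formula of Kaufmann and Lustfeld. The averages converge whenever map and flow have escape rates, and always along a sequence of times. We also prove an inequality for their fluctuations that holds in every open system. For exponential escape it gives diffusive spreading for typical return times, and its optimal asymptotic constant is found.

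&nbsp;

Transient chaos is central to the escape-rate theory of transport [1] and to leaking and partially absorbing systems [2]. What is observed in such systems are averages over the trajectories that have not yet been lost [3]. The flow is commonly replaced by its Poincaré map (PM) on a surface $P$. Keeping the return time $\tau$ as well gives the true-time Poincaré map (TPM),
$$x_{n+1}=f(x_n),\qquad t_{n+1}=t_n+\tau(x_n). \tag{1}$$
Kaufmann and Lustfeld [4] showed that averages of the PM and of the TPM need not be related by a change of time scale. They expressed the correct averages through the eigenfunctions belonging to the leading pole of a generalized Frobenius-Perron operator. Their derivation treats one-dimensional maps and presupposes a simple, isolated pole.

Rigorous results on natural measures and conditioned averages also rest on strong dynamical properties. They cover Axiom A flows [5], subshifts of finite type [6], maps with Markov towers [7], and deterministic or random maps with a spectral gap or comparable correlation bounds [8,9]. A class of intermittent maps has been treated by renewal theory [10]. Closest to the present work, Dreher and Kesseböhmer [11] studied the escape rate as a function of $\tau$. They found its reciprocal to be sublinear for shifts with weak Gibbs measures and cylinder holes.

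We show here that the comparison of flow and map can be carried out for an arbitrary measurable $f$, in any dimension and with any mechanism of loss. We determine the decay laws for which the PM suffices (I), obtain the averages of the flow for all other laws (II), and bound their fluctuations (III, IV). The method is to regard an observable as a perturbation of the return time.

Several ideas are borrowed. The link between differentiability of a convex function and sharp averages comes from statistical mechanics [12], as does the control of fluctuations by integrating over a coupling constant [13]. Conditioning on survival is an instance of conditioning a random vector on a remote half-space, for which limit sets and, for regular densities, Gaussian limit laws are known [14]. For smooth densities the second derivative of a quantile is related to a conditional variance [15]. Equation (12) below replaces that relation by an inequality needing no regularity.

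We begin with the ensemble. Let $m$ be the probability distribution of the trajectories. It includes the initial distribution and, if present, random absorption. A trajectory makes $N\ge1$ flights, starting at $x_0,\dots,x_{N-1}$, and is lost at the end of the last one. We assume only that $N$ is almost surely finite and is not bounded. Observables $A$ are bounded measurable functions on $P$. A return time is an observable with $0<\tau_{\min}\le\tau\le\tau_{\max}$. We write
$$L(A)=\sum_{j<N}A(x_j),\qquad T=L(\tau),\qquad S_\tau(t)=m(T\ge t),$$
so that $T$ is the lifetime. The PM is the case $\tau\equiv1$. Its survival probability is denoted by $S(n)=m(N\ge n)$, with $n$ real.

For $t\le T$ let $A_t$ be the sum of $A$ accumulated up to time $t$, the current flight contributing in proportion to its elapsed part. Then $A_t$ is linear in $A$, it equals $t$ for $A=\tau$, and
$$L(A)\ge A_t\ \text{ if }A\ge0,\qquad |L(A)-A_t|\le (T-t)\sup|A/\tau| . \tag{2}$$
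We say that $A$ has the average $v$ if $A_t/t\to v$ in probability under $m(\,\cdot\mid T\ge t)$. Since $A_t/t$ is bounded, its conditional mean then tends to $v$ too. Examples are the drift, the frequency of intersections, and the Liapunov exponent of a one-dimensional map with bounded $\ln|f'|$.

First we ask when the PM suffices. Call the decay *slow* if
$$S(n/2)=O(S(n)),\qquad n\to\infty . \tag{3}$$
This condition is known as dominated variation [16]. Power laws satisfy it.

**(I)** *If the decay is slow and $A$ and $\tau$ have averages $\langle A\rangle_{PM}$ and $\langle\tau\rangle_{PM}$ in the PM, then $A$ has the average $\langle A\rangle_{PM}/\langle\tau\rangle_{PM}$ in the flow. For every decay law $S$ violating (3) there is a system with that law for which this implication fails.*

To see the first part, let $v$ be the stated ratio and put $B=A-v\tau$. The average of $B$ in the PM is zero. A trajectory present at time $t$ has made a real number $n\in[t/\tau_{\max},t/\tau_{\min}]$ of flights, and $B_t$ equals the PM sum $B^{PM}_n$. Place grid points $n_i=t/\tau_{\max}+i\varepsilon t$ in this interval. Their number does not depend on $t$. Comparing $n$ with the nearest grid point below it, we get
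$$m\big(T\ge t,\ |B_t|>(1+\sup|B|)\varepsilon t\big)\le\sum_i m\big(N\ge n_i,\ |B^{PM}_{n_i}|>\varepsilon t\big)=o\big(S(t/\tau_{\max})\big).$$
Since $S_\tau(t)\ge S(t/\tau_{\min})$, the right side is $o(S_\tau(t))$ by (3).

For the second part, and for later examples, we use a countdown map $(y,k)\mapsto(y,k-1)$, in which the flight with $k=1$ is the last. It realizes any joint distribution of $y$ and $N$. For $A=y$ and $\tau=1+sy$,
$$T=(1+sy)N,\qquad A_t/t=y/(1+sy). \tag{4}$$
If (3) fails, choose $n_k\to\infty$ with $n_{k+1}\ge2n_k$ and $\delta_k=S(2n_k)/S(n_k)\to0$. When $n_k\le N<2n_k$, set $y=1$ with probability $\sqrt{\delta_k}$. In all other cases set $y=0$. The PM average of $y$ is zero. Now take $s=1$ and $t=2n_k$. Survivors with $y=0$ have weight at most $\delta_kS(n_k)$, and those with $y=1$ have weight at least $\sqrt{\delta_k}(1-\delta_k)S(n_k)$. Thus $A_t/t\to1/2$ along these times, which proves (I).

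We turn to decay that is not slow. In place of a pole we use the *effective return time*, defined for every observable by
$$\theta(A)=\inf\{c>0:\ m(L(A)\ge t)=O(S(t/c))\ \text{as }t\to\infty\}. \tag{5}$$
It is monotone and positively homogeneous. It is also subadditive, because $L(A+B)\ge(c+c')n$ implies $L(A)\ge cn$ or $L(B)\ge c'n$. Hence $\theta$ is convex.

Clearly $\theta(1)\le1$. If $\theta(1)<1$, then $S(t)=O(S(t/c))$ for some $c<1$, and iteration gives (3). So in the present case $\theta(1)=1$. It follows that $\tau_{\min}\le\theta(\tau)\le\tau_{\max}$ and $|\theta(A)-\theta(B)|\le\sup|A-B|$.

The meaning of $\theta$ is simplest when the PM has an escape rate, that is, $S(n)=e^{-\kappa_0n+o(n)}$ with $0<\kappa_0<\infty$. Then $\theta(\tau)=\kappa_0/\kappa$, where $\kappa=-\limsup t^{-1}\ln S_\tau(t)$. We say that the flow has an escape rate if this upper limit is a limit.

By convexity the one-sided logarithmic derivatives
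$$v_\pm=\frac{d}{ds}\ln\theta(\tau+sA)\Big|_{s=0\pm} \tag{6}$$
always exist, and $v_-\le v_+$. Call a family of events indexed by $t$ *negligible* if its probability is $O(S(t/c))$ for some $c<\theta(\tau)$.

**(II)** *Let the decay be not slow, and let $\tau$ and $A$ be arbitrary. The events $\{T\ge t,\ A_t>wt\}$ are negligible for $w>v_+$ and are not negligible for $w<v_+$. The events $\{T\ge t,\ A_t<wt\}$ are negligible for $w<v_-$ and are not negligible for $w>v_-$.*

It is enough to treat $v_+$, since $A$ may be replaced by $-A$. Put $B=A-w\tau$. Homogeneity gives, as $s\downarrow0$,
$$\theta(\tau+sB)=\theta(\tau)\,[1+s(v_+-w)+o(s)].$$
If $w>v_+$, choose $s>0$ so small that $\tau+sB>0$ and $\theta(\tau+sB)<\theta(\tau)$. On the event in question (2) gives $L(\tau+sB)\ge t+sB_t\ge t$. By (5) the event is negligible.

Conversely, suppose it is negligible with constant $c$. Let $b=\sup|B/\tau|$, and consider a trajectory with $L(\tau+sB)\ge(1+bs)t$. It has $T\ge t$. Either $B_t>0$, and the trajectory belongs to the negligible event, or (2) gives $L(B)\le b(T-t)$, and then $T\ge t(1+2bs)/(1+bs)$. Therefore
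$$\theta(\tau+sB)\le\max\Big\{c\,(1+bs),\ \theta(\tau)\frac{(1+bs)^2}{1+2bs}\Big\}=\theta(\tau)+O(s^2),$$
so that $v_+\le w$. This proves (II).

Negligible events have vanishing conditional probability along all times $t\to\infty$ for which
$$S(t/c)/S_\tau(t)\to0\quad\text{for every }c<\theta(\tau). \tag{7}$$
Such times always exist. Indeed, for $c_k\uparrow\theta(\tau)$, definition (5) provides $t_k\ge k$ with $S_\tau(t_k)\ge kS(t_k/c_k)$. If map and flow have escape rates, as is assumed in [4], then (7) holds without restriction on $t$ and the convergence is exponentially fast. It also holds without restriction if $t^{-\beta}\ln S(t)$ and $t^{-\beta}\ln S_\tau(t)$ have finite nonzero limits for some $\beta>0$. Whenever (7) holds, the distribution of $A_t/t$ concentrates on $[v_-,v_+]$.

For almost every return time this interval is a point. Let $E$ be a separable Banach space of observables that contains the constants and whose norm dominates the supremum norm. It may consist of continuous, smooth or piecewise smooth functions. We use Zajíček's theorem [17]: a continuous convex function on a separable Banach space is Gateaux differentiable outside a countable union of Lipschitz hypersurfaces. Such a union is meager and has measure zero for every nondegenerate Gaussian measure on $E$. This is the sense of "almost every".

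Let $\mu_\tau$ be the derivative of $\theta$ at a return time outside this set. Homogeneity gives $\mu_\tau(\tau)=\theta(\tau)$, and (II) yields our main formula. *For almost every return time, and for all $A\in E$ at once,*
$$\frac{A_t}{t}\ \longrightarrow\ \frac{\mu_\tau(A)}{\mu_\tau(\tau)} \tag{8}$$
*in conditional probability along the times (7).*

The functional $\mu_\tau$ is the natural measure of the flow. By subadditivity it belongs to the convex set
$$K=\{\nu\in E^*:\ \nu(A)\le\theta(A)\text{ for all }A\in E\},$$
which does not depend on $\tau$. It is the only point of $K$ at which $\nu(\tau)$ reaches its maximum $\theta(\tau)$, because any such point satisfies $\theta(\tau+sA)\ge\theta(\tau)+s\nu(A)$ for all $s$.

Every $\nu\in K$ is positive, since $\theta(-A)=0$ for $A\ge0$. It vanishes on observables with uniformly bounded sums $L(A)$, in particular on those of the form $g\circ f-g$ with $g$ bounded. Thus for a compact metric space $P$, a continuous $f:P\to P$ and $E=C(P)$, the elements of $K$ are invariant measures. By (5) they do not change when $m$ is multiplied by a density bounded away from zero and infinity.

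The result of [4] is a special case. Suppose that, for $\tau$ and nearby return times, $\kappa$ is fixed by the condition that the Frobenius-Perron operator with weight $e^{\kappa\tau}$ has the simple isolated leading eigenvalue $1$. Let $\psi$ and $\varphi$ be its left and right eigenfunctions. First-order perturbation theory along $\tau+sA$ gives $\int\psi\varphi\,(\kappa A+\kappa'\tau)=0$, and so
$$v_\pm=-\frac{\kappa'}{\kappa}=\frac{\int\psi\varphi\,A}{\int\psi\varphi\,\tau}. \tag{9}$$
For example, take the open tent map with branches of length $a_i$, $i=L,R$, on which $\tau$ and $A$ have the values $\tau_i$ and $A_i$. Then $\sum a_ie^{\kappa\tau_i}=1$, and differentiation gives $v_\pm=\sum a_ie^{\kappa\tau_i}A_i\big/\sum a_ie^{\kappa\tau_i}\tau_i$.

Map and flow thus select two points of the same convex set. This leads to a simple test of the PM. Suppose $\theta$ is differentiable at both $1$ and $\tau$. The mean return time is $\mu_1(\tau)$ in the PM and $\mu_\tau(\tau)/\mu_\tau(1)$ in the flow. Since both measures lie in $K$,
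$$\mu_1(\tau)\ \le\ \theta(\tau)\ \le\ \mu_\tau(\tau)/\mu_\tau(1). \tag{10}$$
By uniqueness of the maximizers, equality on either side forces $\mu_1=\mu_\tau$. So if the PM predicts the mean return time of the flow correctly, it predicts every average correctly. The same is true if it predicts the escape rate correctly, that is, if $\kappa=\kappa_0/\mu_1(\tau)$.

A flow may have no escape rate although its PM has one [11]. In that case the restriction (7) can be removed by injecting particles with a time-dependent current, as is allowed in [4]. We adapt a device of Patterson [18]. By the definition of $\kappa$ there are increasing times $t_k\to\infty$ with $\int_0^{t_k}e^{(\kappa+1/k)a}S_\tau(a)\,da\ge k$. Let $h(0)=0$, $h'=1$ before $t_1$, and $h'=1/k$ on $(t_k,t_{k+1})$. Inject particles with distribution $m$ at the rate $e^{-\kappa t-h(t)}$.

At time $t\in[t_k,t_{k+1})$ the particles of age $a\le t$ have weight proportional to $e^{\kappa a+h(t)-h(t-a)}S_\tau(a)$. Concavity gives
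$$a/k\le h(t)-h(t-a)\le h(a)=o(a).$$
The total weight is therefore at least $k$. A negligible family has probability $O(e^{-(\kappa+\delta)a})$ with $\delta>0$, so its total weight stays bounded. The same holds for particles of bounded age. Hence, among the particles present at time $t$, the age diverges and $A_a/a$ tends in probability to the limit (8), with no restriction on $t\to\infty$.

We now consider the fluctuations. Here nothing is assumed about the decay. Fix a return time $\tau$ and an observable $A$, and choose the unit of $A$ so that $|A|\le\tau/3$. We examine the flows with return times $\tau_s=\tau+sA$. An overbar denotes the mean over $s\in[-1,1]$. Note that $|A/\tau_s|\le1/2$ for $|s|\le1$, and $|A/\tau_s|\le1$ for $|s|\le2$.

It is useful to label times by the fraction $e^{-\ell}$ that survives. Put
$$t(s,\ell)=\max\{t:\ S_{\tau_s}(t)\ge e^{-\ell}\},\qquad q(s,\ell)=\ln t(s,\ell),$$
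and let $n(\ell)$ be the corresponding time of the PM. The function $q$ is nondecreasing in $\ell$. It has Lipschitz constant $1$ in $s\in[-2,2]$, because $\ln L(\tau_s)$ has this property on every trajectory.

For $u\ge1$ and the survivors at time $t$ of the flow $\tau_s$, let $y_+$ be the largest number such that $A_t/t\ge y_+$ with conditional probability at least $e^{-u}$. Define $y_-$ in the same way for the lower tail. The interval $[y_-,y_+]$ contains the medians and all but a fraction $2e^{-u}$ of the survivors. Its length $W_u(s,t)\le1$ is our measure of the width.

**(III)** *In every open system, for all $\ell\ge0$ and $u\ge1$,*
$$\overline{W_u(s,t(s,\ell))}\ \le\ 4\,\Big[\ \overline{q(s,\ell+u)-q(s,\ell)}\ \Big]^{1/2}. \tag{11}$$

The reason is that a trajectory with an unusual average lives unusually long in a neighboring flow. Let $S_{\tau_s}(t)\ge e^{-\ell}$ and $0<\lambda\le1$. The survivors with $A_t\ge y_+t$ have total probability at least $e^{-\ell-u}$. By (2) they satisfy $L(\tau_{s+\lambda})\ge t(1+\lambda y_+)$. The same argument applies to the lower tail, so
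$$t(s\pm\lambda,\ell+u)\ \ge\ t\,(1\pm\lambda y_\pm). \tag{12}$$
Write $\delta_\lambda g(s)=g(s+\lambda)+g(s-\lambda)-2g(s)$. We take logarithms in (12), use $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, and add the two inequalities:
$$\lambda W_u(s,t)\le\delta_\lambda q(s,\ell+u)+2\,[q(s,\ell+u)-\ln t]+\lambda^2/2 . \tag{13}$$
For any $g$ with Lipschitz constant $1$,
$$\overline{\delta_\lambda g}=\frac12\Big(\int_1^{1+\lambda}-\int_{-1}^{-1+\lambda}\Big)[g(s)-g(s-\lambda)]\,ds\le\lambda^2 . \tag{14}$$
Set $t=t(s,\ell)$ and let $\rho$ be the quantity under the square root in (11). Equations (13) and (14) give $\overline{W_u}\le3\lambda/2+2\rho/\lambda$. For $0<\rho\le1$ take $\lambda=\sqrt\rho$, and for $\rho=0$ let $\lambda\to0$. For $\rho>1$ use $W_u\le1$. This proves (III).

The bound can be expressed through the PM alone. By monotonicity, the integral of $q(s,\ell+u)-q(s,\ell)$ over $\ell_1\le\ell\le\ell_2$ is at most $u\,[q(s,\ell_2+u)-q(s,\ell_1)]$. Moreover $t(s,\ell)/n(\ell)$ lies between $2\tau_{\min}/3$ and $4\tau_{\max}/3$. The Cauchy-Schwarz inequality then gives
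$$\frac1{\ell_2-\ell_1}\int_{\ell_1}^{\ell_2}\overline{W_u(s,t(s,\ell))}\,d\ell\le4\sqrt{\frac u\alpha},\qquad
\frac1\alpha=\frac1{\ell_2-\ell_1}\ln\frac{2\tau_{\max}\,n(\ell_2+u)}{\tau_{\min}\,n(\ell_1)} . \tag{15}$$
Essentially, $\alpha$ is the slope of the survival curve of the PM in a doubly logarithmic plot.

Take $\ell_2=2\ell_1\to\infty$. If $S$ decays faster than every power, then $\ln n(\ell)=o(\ell)$ and $\alpha\to\infty$. The mean width then tends to zero even if no escape rate exists. If $-\ln S(n)$ is of order $n^\beta$, the mean width is $O(\sqrt u\,t^{-\beta/2})$. For $\beta=1$ this is the diffusive scale, and the factor $\sqrt u$ is that of Gaussian tails.

As an application consider partial absorption [2]. Let $f$ be arbitrary. Suppose that after each flight the particle continues with a probability that lies, whatever its past, between two constants in $(0,1)$. Let $\sigma(s,t)$ be the standard deviation of $A_t$ among the survivors. We claim that
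$$\frac1{t_0}\int_0^{t_0}\overline{\sigma(s,t)}\,dt\le C\sqrt{t_0}\qquad(t_0\ge1), \tag{16}$$
with $C$ independent of $f$.

Indeed, there are constants $Q$ and $R$ with $S_{\tau_s}(t)\ge e^{-Qt}$ and $S_{\tau_s}(t+R)\le e^{-1}S_{\tau_s}(t)$ for $t>0$ and $|s|\le1$. Hence $t(s,\ell)\ge\ell/Q$, $t(s,\ell+1)\le t(s,\ell)+R$, and $t(s,1)\le2R$. Let $k,u\ge1$ be integers and $t(s,k)\le t\le t(s,k+1)$. Equation (13) with $\ell=k+1$ and $\lambda=k^{-1/2}$ gives
$$W_u(s,t)\le\sqrt k\,\delta_\lambda q(s,k+1+u)+\frac{2(u+1)QR+1/2}{\sqrt k}.$$
The right side is nonnegative and independent of $t$. By (14) its mean over $s$ is $O(u/\sqrt k)$. The time intervals have length at most $R$, and those with $k\le Qt_0$ cover $[t(s,1),t_0]$. Summing over $k$, we obtain $\int_0^{t_0}\overline{W_u}\,dt=O(u\sqrt{t_0})$.

The intervals $[y_-,y_+]$ are nested in $u$ and contain a common median. Minkowski's inequality therefore gives
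$$\sigma/t\le W_1+\sum_{u\ge1}\sqrt{2e^{-u}}\;W_{u+1},$$
and (16) follows. Thus, outside a fraction $\varepsilon$ of the pairs $(s,t)$ with $t\le t_0$, the variance is at most $C^2t_0/\varepsilon^2$. This holds also for maps with islands and accelerator modes.

When escape rates exist, the constant can be identified. Suppose the PM has an escape rate, and the flows $\tau_s$ have escape rates $\kappa(s)$ for $s$ in an open interval $J\subset(-1,1)$. The lifetime $\Theta(s)=1/\kappa(s)=\theta(\tau_s)/\kappa_0$ is convex. Its second derivative $\Theta''$ exists almost everywhere and is the density of the absolutely continuous part of the measure $d\Theta'$. Define the rescaled mean width
$$w_\Lambda(s)=\frac1\Lambda\int_\Lambda^{2\Lambda}\sqrt{t(s,\ell)}\;W_u(s,t(s,\ell))\,d\ell .$$

**(IV)** *For every compact interval $I\subset J$ and every $u\ge1$,*
$$\limsup_{\Lambda\to\infty}\int_I w_\Lambda(s)\,ds\ \le\ \int_I\sqrt{8u\,\Theta''(s)}\,ds . \tag{17}$$
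*The number $8$ cannot be replaced by a smaller one.*

For large $u$, the integrand on the right is the rescaled width of a Gaussian $A_t$ with variance $\Theta''t$. In this sense $\Theta'/\Theta$ is the drift and $\Theta''/2$ bounds the diffusion coefficient.

To derive (17), add the two inequalities (12) at $t=t(s,\ell)$ without taking logarithms:
$$\lambda\,t\,W_u\le\delta_\lambda t(s,\ell+u)+2\,[t(s,\ell+u)-t(s,\ell)].$$
Put $\lambda=c/\sqrt\ell$ with $c>0$ fixed. Multiply by a smooth $\chi\ge0$ with compact support in $J$, integrate over $s$, and average over $\ell\in[\Lambda,2\Lambda]$.

We have $t(s,\ell)/\ell\to\Theta(s)$, locally uniformly by the Lipschitz property of $q$. Moving $\delta_\lambda$ onto $\chi$, we find that the first term on the right tends to $c^2\int\chi''\Theta\,ds=c^2\int\chi\,d\Theta'$. The second term telescopes in $\ell$ and tends to $2u\int\chi\Theta\,ds$. The left side is $(c+o(1))\int\chi\sqrt\Theta\,w_\Lambda\,ds$. So the measures $w_\Lambda ds$ are locally bounded, and each of their vague limit points $\omega$ satisfies
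$$\sqrt\Theta\,\omega\le c\,d\Theta'+(2u\Theta/c)\,ds\qquad\text{for all }c>0 .$$
Letting $c\to0$ shows that $\omega$ gives no weight to sets of Lebesgue measure zero. Minimizing over rational $c$ at almost every $s$ shows that its density is at most $\sqrt{8u\Theta''}$. Since $I$ is compact, (17) follows.

It remains to show that the results are sharp, for which we return to the countdown map (4). Let $m(N>j\mid y)=e^{-j\gamma(y)}$ for integers $j\ge0$, where $\gamma$ is continuous and has minimum $1$ on the compact support of $y$. Given $y$, the survival probability is within a bounded factor of $\exp[-t\gamma(y)/(1+sy)]$. All escape rates exist, and
$$\Theta(s)=\max_y\frac{1+sy}{\gamma(y)} . \tag{18}$$

Take first $y$ uniform on $[-1/3,1/3]$ and $\gamma=1+y^2$. For $|s|<3/4$ we get $\Theta=(1+\sqrt{1+s^2})/2$. By Laplace's method, under the weight $\exp[-t\gamma/(1+sy)]$ the quantity $A_t/t$ is asymptotically Gaussian with variance $[2t(1+s^2)^{3/2}]^{-1}=\Theta''/t$. The bounded factor changes $u$ only by a bounded amount. By Fatou's lemma the ratio of the two sides of (17) tends to $1$ as $u\to\infty$, which completes the proof of (IV). In this example $S_{\tau_s}(t)$ is of order $t^{-1/2}e^{-\kappa t}$. There is no isolated pole, yet (8) applies.

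Next let $y$ take the values $0$ and $1/3$, with $\gamma=1$ and $\gamma=7/6$. Then (18) has a corner at $s=1/2$. There the two groups of survivors keep comparable weights, and no average exists. So the exceptional return times in (8) and the mean over $s$ in (11) cannot be dispensed with. If $e^{-j\gamma}$ is replaced by $e^{-\sqrt{j\gamma}}$, the escape rate is zero. Still the PM selects $y=0$, while the flows with $s>1/2$ select $y=1/3$.

Finally let $y=\pm1/3$ with equal probabilities, independently of $N$. If $S(n)\sim n^{-\alpha}$, the weights of the two groups tend to the ratio $[(3+s)/(3-s)]^\alpha$. Thus for a power law the width need not vanish for any $s$. If instead $N$ takes only the values $4^k$, with probabilities proportional to $\exp(-4^k)$, the two weights are equal at $t=2\cdot4^k$ for all $|s|\le1$. Hence a restriction such as (7) is needed in general.

In conclusion, the decay laws for which the usual Poincaré map is always reliable are those satisfying (3). A vanishing escape rate is not enough. For all other laws, almost every return time selects a unique natural measure from a convex set determined by the open map and its initial distribution. That measure gives the averages of the flow, and no hyperbolicity is required for this or for the bounds on the fluctuations. For an individual return time the general statement is the interval $[v_-,v_+]$, which by (II) is optimal. Convergence to a conditionally invariant density is a separate question and is not asserted here.
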